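# Sharp transient growth and decay for three-dimensional compressible Couette flow at all Mach numbers and viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic compressible Navier–Stokes equations on $\mathbb T\times\mathbb R\times\mathbb T$, linearized at Couette flow. For the nonzero streamwise modes we determine, up to absolute constants, the maximal amplification of $L^2$ data, the maximal amplification of each component for $H^1$ data, and the exponent of the subsequent decay. The results hold for every Mach number and all physical viscosities. They sharpen the main theorem of Zeng, Zhang and Zi, and they answer a question of Antonelli, Dolce and Marcati on the optimal dependence on the Mach number.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T\times\mathbb R\times\mathbb T$, the linearization at the Couette flow $(y,0,0)$ with unit density is

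$$
\begin{aligned}
&\partial_tb+y\partial_xb+\operatorname{div}u=0,\\
&\partial_tu+y\partial_xu+u^2e_1+\varepsilon^{-2}\nabla b=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u .
\end{aligned}\tag{1.1}
$$

Here $u=(u^1,u^2,u^3)$ and $\varepsilon$ is the Mach number. Put $\nu=\lambda+2\mu$. We assume only

$$\varepsilon>0,\qquad 0<\mu\le\nu,$$

which covers the physical range $\mu>0$, $2\mu+3\lambda\ge0$.

The $x$-average of a solution decouples, and **all data in this paper have zero $x$-average**. We write $U=(b/\varepsilon,u)$ and $U(t)=S(t)U_{\rm in}$, and $\|\cdot\|$ denotes the $L^2$ norm. The constants in $\lesssim$ and $\approx$ are absolute unless stated otherwise.

### 1.1 Known results

Zeng, Zhang and Zi [11, Theorem 1.1] assumed

$$\nu\le1,\qquad \mu^{1/3}\varepsilon\le\tfrac14,\qquad \mu^{1/3}\nu\varepsilon^2\le1,\tag{1.2}$$

and proved

$$\mu^{1/6}\|b\|+\|u^1\|+\mu^{1/3}\|u^2\|+\|u^3\|\le C(\varepsilon)\,e^{-\mu^{1/3}t/88}\,\|\Delta(b_{\rm in},u_{\rm in})\|,\tag{1.3}$$

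with $44$ in place of $88$ for $b$ and $u^3$. For large $\varepsilon$ their proof gives a constant of size $e^{C\varepsilon^2}$.

In two dimensions, Antonelli, Dolce and Marcati [1] proved

$$\|U(t)\|\le C(\varepsilon)\mu^{-1/6}e^{-\mu^{1/3}t/64}\|U_{\rm in}\|_{H^1}$$

for $\nu\le1/2$ and $\varepsilon\le\min\{\nu^{-1/2},\mu^{-1/3}\}$. They also proved generic $t^{1/2}$ growth without viscosity. Their constants can grow exponentially in $\varepsilon$, and in [1, §1.3] they raise the problem of finding the optimal dependence.

Nonlinear stability was later proved in two dimensions in [6, 7], and in three dimensions by Li, Wang, Xu and Zhang [8]. The last work takes $\varepsilon=1$, small comparable viscosities and small $H^5$ data. In that setting it bounds the amplification of $(b,u^2)$ by $\mu^{-1/6}$ and that of $(u^1,u^3)$ by a constant.

Optimal energy growth and the emission of sound by sheared vortices have been studied numerically and by formal asymptotics [2, 3, 4, 5]. I know of no previous rigorous two-sided estimate of the transient growth for (1.1).

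### 1.2 Results

Define

$$G_{\rm ac}=1+\nu^{-1/6}(1+\varepsilon)^{-1/4},\qquad G_{\rm st}=1+\min\{\varepsilon^{1/2},\nu^{-1/3}\},$$

$$G=1+\mu^{-1/3}+\mu^{-1/3}\nu^{-1/6}\gamma(\varepsilon),\qquad \gamma(\varepsilon)=\frac{e^{-\pi/(4\varepsilon)}}{\varepsilon^{1/2}(1+\varepsilon)^{1/4}},$$

$$\Phi(t)=\int_0^t\min\Big\{\mu\Big(1+\frac{s^2}4\Big),\frac1{\nu\varepsilon^2}\Big\}\,ds .$$

The integrand is nondecreasing, so

$$\Phi(t)\le\min\Big\{\mu(t+t^3),\frac t{\nu\varepsilon^2}\Big\}\le32\,\Phi(t).\tag{1.4}$$

**Theorem 1 (upper bounds).** For all $\varepsilon>0$, $0<\mu\le\nu$ and $t\ge0$,

$$\|\nabla_{x,z}(b/\varepsilon,u^2)(t)\|\lesssim\min\{G_{\rm ac},(1+t)^{1/2}\}\,e^{-\Phi(t)/20}\|\nabla U_{\rm in}\|,\tag{1.5}$$

$$\|\partial_xu^1(t)\|\lesssim G_{\rm st}\,e^{-\Phi(t)/20}\|\nabla U_{\rm in}\|,\tag{1.6}$$

$$\|\nabla_{x,z}u^3(t)\|\lesssim e^{-\Phi(t)/20}\|\nabla U_{\rm in}\|,\tag{1.7}$$

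$$\|U(t)\|\lesssim G\,e^{-\Phi(t)/20}\|U_{\rm in}\|.\tag{1.8}$$

Since $\|f\|\le\|\partial_xf\|$, the derivatives on the left may be dropped. For $f=U$ or a component of $U$, put

$$\mathcal G_m(f)=\sup_{t\ge0}\ \sup_{\|U_{\rm in}\|_{H^m}=1}\|f(t)\| .$$

**Theorem 2 (sharpness).** Let $\varepsilon>0$ and $0<\mu\le\nu$.

(a) For every $m\ge1$, with constants depending only on $m$,
$$\mathcal G_m(b/\varepsilon)\approx\mathcal G_m(u^2)\approx G_{\rm ac},\qquad\mathcal G_m(u^1)\approx G_{\rm st},\qquad\mathcal G_m(u^3)\approx1 .$$

(b) $\ \sup_{t\ge0}\|S(t)\|_{L^2\to L^2}\approx G$.

(c) $\|S(t)\|_{L^2\to L^2}\ge e^{-64\Phi(t)}$ for all $t\ge0$. Moreover, some Schwartz datum satisfies $\|b(t)\|\ge e^{-2t/(\nu\varepsilon^2)}\|b_{\rm in}\|>0$ for all $t\ge0$.

(d) If $\varepsilon\approx1$ and $\nu\approx\mu\le1$, then $\mathcal G_m(U)\approx\mu^{-1/2+m/3}$ for $0\le m\le1$.

### 1.3 What is new

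1. **All parameters and the sharp decay law.** The third condition in (1.2) alone gives $\Phi(t)\ge\mu^{1/3}t-2$, so Theorem 1 contains (1.3). By Theorem 2(c), that condition is necessary, up to a constant, for decay at rate $\mu^{1/3}$. The other two conditions are not needed for this rate.

2. **Optimal dependence on the Mach number and the bulk viscosity.** The exponential constant is replaced by the exact order of growth of each component. The acoustic growth is governed by $\nu$ rather than $\mu$. The lower bounds for $b,u^1,u^2$ in (a) use two-dimensional data, so they also settle the question in [1] for these norms.

3. **Optimal regularity in three dimensions.** One derivative suffices, compared with two in [11] and five in the nonlinear result [8]. By (d), one derivative is also necessary for the bound $\mu^{-1/6}$.

4. **The maximal energy amplification.** For $\varepsilon\approx1$ and $\nu\approx\mu\to0$, the $L^2$ norm is amplified by $\mu^{-1/2}$. More generally, for $\nu\approx\mu\to0$, the last term of $G$ dominates between $\varepsilon\sim\frac{3\pi}{2\log(1/\mu)}$ and $\varepsilon\approx\mu^{-2/9}$.

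All results are linear. No new nonlinear threshold is claimed.

## 2. Reduction to an ODE

Expand $U$ in Kelvin's waves $e^{i\xi(t)\cdot(x,y,z)}$, where $\xi(t)=(k,\eta-kt,l)$ and $k\neq0$. With $\rho=i\hat b/\varepsilon$, system (1.1) becomes

$$\partial_t\rho=\frac{\xi\cdot\hat u}{\varepsilon},\qquad\partial_t\hat u=-\hat u^2e_1-\frac{\rho\,\xi}\varepsilon-\mu|\xi|^2\hat u-(\nu-\mu)(\xi\cdot\hat u)\xi .$$

This system is real and invariant under $(\xi,\rho)\mapsto(-\xi,-\rho)$. It therefore suffices to treat real solutions with $k\ge1$.

We use Squire's transformation [10]. Put

$$\kappa=\sqrt{k^2+l^2},\qquad\tau=\frac{kt-\eta}\kappa,\qquad\tau_0=-\frac\eta\kappa,\qquad q=\sqrt{1+\tau^2}=\frac{|\xi|}\kappa,$$

$$M=\frac{\varepsilon k}{\kappa^2},\qquad\alpha=\frac{\mu\kappa^3}k,\qquad\beta=\frac{\nu\kappa^3}k,$$

$$v_1=\frac{k\hat u^1+l\hat u^3}\kappa,\qquad v_2=\hat u^2,\qquad v_3=\frac{k\hat u^3-l\hat u^1}\kappa,\qquad u_3=\hat u^3 .$$

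A prime denotes $d/d\tau$. With $D=v_1-\tau v_2$ and $\Pi=\rho/M+(\beta-\alpha)D$, the vector $X=(\rho,v_1,v_2)$ solves the closed system

$$\rho'=D/M,\qquad v_1'=-v_2-\Pi-\alpha q^2v_1,\qquad v_2'=\tau\Pi-\alpha q^2v_2 .\tag{2.1}$$

Also $|\hat U|^2=|X|^2+v_3^2$, and

$$u_3'=-\frac l\kappa\Pi-\alpha q^2u_3,\qquad v_3'=\frac lkv_2-\alpha q^2v_3 .\tag{2.2}$$

Set $A=D/q$, $\Omega=\tau v_1+v_2$ and $Z=(\rho,A)$. Then

$$v_1=\frac Aq+\frac{\tau\Omega}{q^2},\qquad v_2=-\frac{\tau A}q+\frac\Omega{q^2},\qquad|X|^2=|Z|^2+\frac{\Omega^2}{q^2}.\tag{2.3}$$

Write $\omega=q/M$, $a=\tau/q^2$ and $\delta=\beta q^2$. From (2.1) we have $D'=-2v_2-q^2\Pi-\alpha q^2D$. It follows that

$$\rho'=\omega A,\qquad A'=(a-\delta)A-\omega\rho+f,\tag{2.4}$$

where

$$f=-2\Omega/q^3,\qquad\Omega'=qA-\alpha q^2\Omega .\tag{2.5}$$

The quantities $W=\Omega-M\rho$ and $V=u_3-\frac l\kappa\frac Aq$, which are versions of unknowns used in [1, 11], satisfy

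$$W'=-\alpha q^2\Omega,\qquad V'=-\alpha q^2V+\frac{2l}\kappa\frac\Omega{q^4}.\tag{2.6}$$

**Scales.** Define

$$T=\alpha^{-1/3},\qquad N=\beta^{-1/3}\le T,\qquad L=\max\{1,\min\{M^{1/2},N\}\},\qquad\tau_*=\sqrt{L^2-1}.$$

We split the line into $I_-=(-\infty,-\tau_*]$, $I_0=[-\tau_*,\tau_*]$ and $I_+=[\tau_*,\infty)$. Thus $q\le L$ on $I_0$ and $q\ge L$ on $I_\pm$. By the definition of $L$,

$$L>1\ \Rightarrow\ M\ge L^2,\ \ \beta\le L^{-3};\qquad\quad L<N\ \Rightarrow\ L=\max\{1,M^{1/2}\}.\tag{2.7}$$

We will often use $\int_{q\ge R}q^{-p}\,d\tau\lesssim_p R^{1-p}$, valid for $R\ge1$ and $p>1$.

**Decay weights.** Let $\sigma=\min\{\alpha q^2,(\beta M^2)^{-1}\}$. For $s\le\tau$ put

$$E(\tau,s)=\exp\Big(-\frac1{20}\int_s^\tau\sigma\Big),\qquad\Theta(\tau,s)=\exp\Big(-\alpha\int_s^\tau q^2\Big).$$

Then

$$\Theta\le E\,\Theta^{1/2},\qquad\Theta(\tau,s)\le e^{-(\tau-s)^3/(12T^3)},\qquad\int_{q\le N}\sigma\le\int_{q\le N}\delta\le2 .\tag{2.8}$$

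In particular $E(\tau,s)\approx1$ when $s,\tau\in\{q\le N\}$.

In the original time, $\sigma\,d\tau=\min\{\mu|\xi|^2,(\nu\varepsilon^2)^{-1}\}\,dt$ and $|\xi|^2\ge1+(t-\eta/k)^2$. Among intervals of a given length, the integral of a nondecreasing function of $|s|$ is smallest on the centered one. Therefore

$$E(\tau,\tau_0)\le e^{-\Phi(t)/20}.\tag{2.9}$$

## 3. The acoustic block

In this section $f$ in (2.4) is a general forcing. Since $\omega'/\omega=a$,

$$\Big(\frac{\rho A}\omega\Big)'=A^2-\rho^2-\frac\delta\omega\rho A+\frac{\rho f}\omega .\tag{3.1}$$

Put $\zeta=q^{-1/2}|Z|$. The next lemma uses a version of the corrected energy of [1]. We apply it only where $q^2\ge M$, which keeps the constants independent of $M$.

**Lemma 3.** Let $J$ be an interval on which $M^{1/2}\le q\le N$. The case $\beta=0$, $N=\infty$ is allowed. If $Z$ solves (2.4) on $J$ with $|f|\le2Mq^{-3}|\rho|+g$, where $g\ge0$, then

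$$\zeta(\tau)\lesssim\zeta(s)+\Big|\int_s^\tau q^{-1/2}g\Big|$$

for all $s,\tau\in J$, in either order.

*Proof.* Let $F=q^{-1}\big(|Z|^2-\frac a\omega\rho A\big)$. Since $|a/\omega|\le M/q^2\le1$, we have $F\approx\zeta^2$. By (2.4) and (3.1),

$$qF'=-2\delta A^2+\frac{a\delta}\omega\rho A-M\Big(\frac aq\Big)'\rho A+\Big(2A-\frac a\omega\rho\Big)f .$$

As $|(a/q)'|\le2q^{-3}$, this gives

$$|F'|\lesssim(\delta+Mq^{-3})F+q^{-1/2}gF^{1/2}.$$

We have $\int_J(\delta+Mq^{-3})\lesssim1$, so Gronwall's inequality gives the claim in both time directions. ∎

Define $w=1$ on $I_-$ and $w=\max\{1,\min\{q,N\}/L\}^{1/2}$ on $I_+$. On each half-line $w$ is nondecreasing. Since $|q'|\le1$,

$$\frac{w(\tau)}{w(s)}\le\Big(1+\frac{\min\{\tau-s,N\}}L\Big)^{1/2}\qquad(s\le\tau).\tag{3.2}$$

Also put $K(h)=L^{3/2}(L+\min\{h,T\})^{1/2}$.

**Lemma 4.** Let $s\le\tau$ lie in the same half-line $I_\pm$, and let $Z$ solve (2.4) with $f=0$. Then

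$$|Z(\tau)|\lesssim E(\tau,s)\frac{w(\tau)}{w(s)}|Z(s)|,\tag{3.3}$$

$$\Big|\int_s^\tau\Theta(\tau,r)\,q(r)A(r)\,dr\Big|\lesssim E(\tau,s)K(\tau-s)|Z(s)| .\tag{3.4}$$

*Proof.* Suppose first that $q\ge N$ on $[s,\tau]$. Then $|a|\le\delta$. Moreover $a\le\delta/8+r_0$, where $r_0=N^{-1}\mathbf 1_{q\le2N}$ and $\int r_0\le4$. Following the cross-term method of [9], set

$$\chi=\tfrac18\min\{\delta/\omega,\omega/\delta\},\qquad F=|Z|^2+2\chi\rho A .$$

Then $\frac78|Z|^2\le F\le\frac98|Z|^2$, and

$$\sigma/8\le\chi\omega\le\delta/8,\qquad\chi\delta\le\omega/8 .$$

The ratio $\delta/\omega=\beta Mq$ is monotone on each half-line, so $\int_s^\tau|\chi'|\le1/4$. Almost everywhere,

$$\tfrac12F'=(a-\delta+\chi\omega)A^2-\chi\omega\rho^2+\chi(a-\delta)\rho A+\chi'\rho A .$$

The third term is bounded by

$$2\chi\delta|\rho A|\le\tfrac14\delta A^2+4\chi^2\delta\rho^2\le\tfrac14\delta A^2+\tfrac12\chi\omega\rho^2 .$$

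Hence $F'\le-\frac12\delta A^2-\frac19\sigma F+C(r_0+|\chi'|)F$. Gronwall's inequality gives

$$\frac{|Z(\tau)|^2}{E(\tau,s)^2}+\int_s^\tau\frac{\delta(r)A(r)^2}{E(r,s)^2}\,dr\lesssim|Z(s)|^2 .\tag{3.5}$$

This proves (3.3) where $q\ge N$. If $q<N$ somewhere in $I_\pm$, then $L<N$, so $q^2\ge L^2\ge M$ by (2.7). On that part, (3.3) follows from Lemma 3 and (2.8). Splitting $[s,\tau]$ at $q=N$ proves (3.3) in general.

We prove (3.4) in two cases.

*Case $L\ge N$.* Here (3.5) holds on the whole half-line. By (2.8) and Cauchy–Schwarz, the left side of (3.4) is at most a constant times

$$E(\tau,s)\,\beta^{-1/2}\Big(\int_s^\tau\Theta(\tau,r)\,dr\Big)^{1/2}|Z(s)|\lesssim E(\tau,s)\,L^{3/2}\min\{\tau-s,T\}^{1/2}|Z(s)| .$$

*Case $L<N$.* Here $M\le L^2$. Since $qA=M\rho'$, the integral in (3.4) equals

$$M\Big(\rho(\tau)-\Theta(\tau,s)\rho(s)-\int_s^\tau\alpha q(r)^2\,\Theta(\tau,r)\rho(r)\,dr\Big).$$

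Use (3.3), (2.8) and $\int_s^\tau\alpha q^2\Theta(\tau,r)^{1/2}dr\le2$. They bound this expression by $CL^2E(\tau,s)\frac{w(\tau)}{w(s)}|Z(s)|$. Now apply (3.2) and $N\le T$. ∎

## 4. Uniform bounds at one frequency

We return to the full system and normalize $|\hat U(\tau_0)|=1$. For any quantity $\phi$, write

$$\widetilde\phi(\tau)=|\phi(\tau)|/E(\tau,\tau_0).$$

Set

$$H=\max\{L,\min\{-\tau_0,T\}\},\qquad P=\frac H{L^2}+\Big(\frac HL\Big)^{1/2}.$$

Since $1\le P\le2H/L$ and $L\le\max\{1,T\}$, we have

$$P\le2q(\tau_0),\qquad LP\lesssim1+T .\tag{4.1}$$

**Proposition 5.** For all $\tau\ge\tau_0$,

$$\widetilde\rho+\widetilde v_2\lesssim P\Big(1+\frac{\min\{\tau-\tau_0,N\}}L\Big)^{1/2},\qquad\widetilde v_1\lesssim LP,\qquad\widetilde u_3\lesssim P .\tag{4.2}$$

Moreover, with $s_+=\max\{\tau_0,\tau_*\}$,

$$\widetilde Z\lesssim1+PL^2q^{-2},\qquad\widetilde\Omega\lesssim q+PL^2\qquad\text{on }I_-,\tag{4.3}$$

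$$\widetilde Z\lesssim P\frac{w(\tau)}{w(s_+)},\qquad\widetilde\Omega\lesssim PL^{3/2}q^{1/2}+q\,\mathbf 1_{\tau_0>\tau_*}\qquad\text{on }I_+ .\tag{4.4}$$

*Proof.* Regard $f=-2\Omega/q^3$ as a source in the triangular system for $(Z,\Omega)$. Let $\tau_0\le s\le\tau$, with $s,\tau$ in the same half-line. Duhamel's formula and Lemma 4 give

$$\widetilde Z(\tau)\lesssim\frac{w(\tau)}{w(s)}\Big(\widetilde Z(s)+\int_s^\tau\widetilde\Omega\,q^{-3}\Big),\tag{4.5}$$

$$\frac{|\Omega(\tau)-\Theta(\tau,s)\Omega(s)|}{E(\tau,\tau_0)}\lesssim K(\tau-s)\widetilde Z(s)+\int_s^\tau K(\tau-r)\frac{\widetilde\Omega(r)}{q(r)^3}\,dr .\tag{4.6}$$

*Step 1: the half-line $I_-$.* Take $s=\tau_0$ and put $h=\tau-\tau_0\le-\tau_0$. We have $|\Omega(\tau_0)|\le q(\tau_0)\le q(\tau)+h$. So (2.8) gives

$$\Theta(\tau,\tau_0)^{1/2}|\Omega(\tau_0)|\lesssim q(\tau)+\min\{h,T\}\le q(\tau)+H .$$

Also $K(h)\lesssim L^{3/2}H^{1/2}$ and $K(\tau-r)\lesssim L^{3/2}q(r)^{1/2}$. Since $PL^2=H+L^{3/2}H^{1/2}$, inequality (4.6) yields

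$$\widetilde\Omega\lesssim q+PL^2+j,\qquad j(\tau):=\int_{\tau_0}^\tau L^{3/2}q^{-5/2}\,\widetilde\Omega .$$

Now $\int_{I_-}L^{3/2}q^{-5/2}\lesssim1$ and $\int_{I_-}L^{3/2}q^{-3/2}\lesssim L$. Gronwall's inequality gives $j\lesssim PL^2$. This proves the bound on $\Omega$ in (4.3), and (4.5) then gives the bound on $Z$.

*Step 2: the interval $I_0$.* Let $Y=(\rho,v_1/L,v_2)$. By (2.3) and the definitions of $A$ and $\Omega$,

$$|Y|\approx|Z|+|\Omega|/L^2\qquad\text{at }\tau=\pm\tau_* .\tag{4.7}$$

If $L=1$, then $I_0$ is a point. If $L>1$, then $|D|\lesssim L|Y|$ on $I_0$, and (2.1) and (2.7) give

$$|\Pi|\lesssim|Y|/L^2,\qquad|Y'|\lesssim|Y|/L\qquad\text{on }I_0 .\tag{4.8}$$

The interval $I_0$ has length at most $2L$, and $E\approx1$ across it. When the solution enters or starts in $I_0$, we have $\widetilde Y\lesssim P$, either by (4.3) and (4.7) or by the normalization. Hence $\widetilde Y\lesssim P$ on $I_0\cap[\tau_0,\infty)$.

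*Step 3: the half-line $I_+$.* By Step 2 or the normalization,

$$\widetilde Z(s_+)\lesssim P,\qquad\widetilde\Omega(s_+)\lesssim PL^2+q(s_+)\mathbf 1_{\tau_0>\tau_*}.$$

Here $K(\tau-r)\lesssim L^{3/2}q(\tau)^{1/2}$. So (4.6) gives

$$\widetilde\Omega\lesssim q\,\mathbf 1_{\tau_0>\tau_*}+L^{3/2}q^{1/2}(P+j),\qquad j(\tau):=\int_{s_+}^\tau\widetilde\Omega\,q^{-3}.$$

Thus $j'\lesssim q^{-2}+L^{3/2}q^{-5/2}(P+j)$, and Gronwall's inequality gives $j\lesssim P$. Together with (4.5), this proves (4.4).

*Step 4: the components.* On both half-lines we now have $\widetilde Z\lesssim P(q/L)^{1/2}$ and $\widetilde\Omega\lesssim q+PL^{3/2}q^{1/2}$. Consequently

$$\widetilde A/q\lesssim P,\qquad\widetilde\Omega/q\lesssim LP,\qquad\widetilde\Omega/q^2\lesssim P,\qquad\int_{I_\pm\cap[\tau_0,\infty)}\widetilde\Omega\,q^{-4}\lesssim P .\tag{4.9}$$

The bounds on $\rho,v_1,v_2$ in (4.2) follow from (2.3), (3.2), (4.3), (4.4), (4.9) and Step 2.

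For $u_3$, integrate the equation for $V$ in (2.6) on $I_\pm$, using (4.9) and $\Theta\le E$. On $I_0$, integrate (2.2), using (4.8). Each of the three intervals adds $O(P)$ to $\widetilde u_3$. ∎

## 5. Sound emitted by a vortex

Proposition 5 does not capture the exponentially small factor in $G$. We now compute it. In Lemmas 6 and 7 we assume $M\le1$, so that $L=1$ and $\tau_*=0$.

Equation (5.2) below goes back to Chagelishvili and coauthors (see [3]). Exponentially small wave emission is known from WKB calculations [2, 5]. We need two-sided bounds, uniform in $M$, that persist under viscosity.

**Lemma 6.** Let $M\le1$ and $\alpha=\beta=0$, so that $W$ is constant. For every real solution of (2.1) and every $R\ge1$,

$$\zeta(R)\lesssim\zeta(-R)+(\gamma(M)+R^{-5/2})|W|,$$

$$\gamma(M)|W|\lesssim\zeta(R)+\zeta(-R)+R^{-5/2}|W| .$$

*Proof.* Lemma 3, with $J=\mathbb R$ and $g=2|W|q^{-3}$, gives

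$$\zeta(\tau)\lesssim\zeta(s)+|W|\,\Big|\int_s^\tau q^{-7/2}\Big|\qquad\text{for all }s,\tau .\tag{5.1}$$

In particular $\zeta$ is bounded. Differentiating (2.1), we find

$$M^2v_1''+q^2v_1=\tau W .\tag{5.2}$$

The linear map $X\mapsto(v_1,v_1',W)$ is invertible, with determinant of modulus $M+M^{-1}$. So every real solution of (5.2) comes from a solution of (2.1).

For a real function $\phi$ put $n[\phi]=q^{-1/2}(q^2\phi^2+M^2\phi'^2)^{1/2}$. By (2.1) and (2.3),

$$qv_1=A+\frac\tau qM\rho+\frac\tau qW,\qquad Mv_1'=\frac\tau qMA-\rho-\frac{M\Omega}{q^2}.$$

Therefore

$$n[v_1]=(1+M^2)^{1/2}\zeta+o(1)\qquad\text{as }|\tau|\to\infty .\tag{5.3}$$

All limits in this proof are taken at fixed $M$, so their error terms need not be uniform in $M$.

*An explicit solution.* Let $\theta=1/(4M)$. Using principal branches, define

$$h(s)=(1-s)^{-\frac14-i\theta}(1+s)^{-\frac14+i\theta},\qquad Q(p)=\int_0^1e^{isp}h(s)\,ds,\qquad\Xi(\tau)=\frac\tau{2M}\,Q\Big(\frac{\tau^2}{2M}\Big).$$

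With $e_s=\tau e^{is\tau^2/(2M)}$, direct differentiation gives

$$(M^2\partial_\tau^2+q^2)(he_s)=\big(1+3isM+(1-s^2)\tau^2\big)he_s=-2iM\,\partial_s\big((1-s^2)he_s\big).$$

Integrating over $0<s<1$ yields $M^2\Xi''+q^2\Xi=i\tau$. Hence $\varphi=\operatorname{Re}\Xi$ solves (5.2) with $W=0$, and $\psi=\operatorname{Im}\Xi$ solves it with $W=1$. Both functions are odd.

*Its asymptotics.* For $p>0$, Cauchy's theorem gives

$$Q(p)=i\int_0^\infty e^{-pr}h(ir)\,dr-ie^{ip}\int_0^\infty e^{-pr}h(1+ir)\,dr .$$

Here $h(ir)$ is bounded, and

$$h(1+ir)=c_0\,r^{-1/4-i\theta}(1+O(r)),\qquad|c_0|=2^{-1/4}e^{-\pi\theta/2}.$$

The same contour formula holds for $dQ/dp$, with $is\,h(s)$ in place of $h(s)$. Thus, as $p\to\infty$,

$$Q=c_1p^{-3/4+i\theta}e^{ip}+O(p^{-1}),\qquad\frac{dQ}{dp}=ic_1p^{-3/4+i\theta}e^{ip}+O(p^{-7/4}),$$

where $c_1=-ic_0\Gamma(\frac34-i\theta)$. So, as $\tau\to+\infty$ and with a real phase $\vartheta(\tau)$,

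$$\Xi=\gamma_*\tau^{-1/2}e^{i\vartheta}+O(\tau^{-1}),\qquad M\Xi'=i\gamma_*\tau^{1/2}e^{i\vartheta}+O(\tau^{-1}),\tag{5.4}$$

where

$$\gamma_*=2^{-1/2}M^{-1/4}e^{-\pi/(8M)}\Big|\Gamma\Big(\frac34+\frac i{4M}\Big)\Big| .$$

By Stirling's formula, $|\Gamma(\frac34+i\theta)|\approx\theta^{1/4}e^{-\pi\theta/2}$ for $\theta\ge\frac14$. Hence $\gamma_*\approx\gamma(M)$ for $M\le1$. By (5.4) and oddness, $n[\varphi]$ and $n[\psi]$ tend to $\gamma_*$ at $\pm\infty$.

*The first inequality.* Let $X^*$ be the solution with $v_1=\psi$ and $W=1$. Letting $s\to\pm\infty$ in (5.1) and using (5.3), we get $\zeta^*(\pm R)\lesssim\gamma_*+R^{-5/2}$. The solution $X-WX^*$ has zero invariant, so by (5.1) its values of $\zeta$ at $R$ and $-R$ are comparable. The triangle inequality gives the claim.

*The second inequality.* Let $\{\phi_1,\phi_2\}=M(\phi_1'\phi_2-\phi_1\phi_2')$. Then $|\{\phi_1,\phi_2\}|\le n[\phi_1]\,n[\phi_2]$.

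The Wronskian $\{v_1-W\psi,\varphi\}$ is constant. The function $\{\psi,\varphi\}$ is odd, and by (5.4) it tends to $\gamma_*^2$ at $+\infty$. Thus

$$\{v_1,\varphi\}(\tau)-\{v_1,\varphi\}(-\tau)\longrightarrow2W\gamma_*^2\qquad\text{as }\tau\to+\infty .$$

By (5.3), it follows that $\gamma_*|W|\lesssim\limsup_{\tau\to\infty}(\zeta(\tau)+\zeta(-\tau))$. Now apply (5.1) with $s=\pm R$. ∎

**Lemma 7.** There is an absolute constant $N_0\ge4$ with the following property. If $M\le1$, $N\ge N_0$ and $R=N^{1/2}$, then every real solution of (2.1) satisfies

$$\zeta(R)\lesssim|Z(-R)|+(\gamma(M)+N^{-1})|\Omega(-R)|,$$

$$\gamma(M)|\Omega(-R)|\lesssim\zeta(R)+|Z(-R)|+N^{-1}|\Omega(-R)| .$$

*Proof.* On $J=[-R,R]$ we have $q\le2R\le N$. Put $B=\zeta(-R)+|W(-R)|$ and $\bar B=\sup_J(\zeta+|W|)$. By (2.6),

$$\sup_J|W-W(-R)|\lesssim\beta R^{7/2}\bar B=N^{-5/4}\bar B .$$

Lemma 3 with $g=2|W|q^{-3}$ then gives $\bar B\lesssim B+N^{-5/4}\bar B$. So $\bar B\lesssim B$ if $N_0$ is large.

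Let $X^0$ be the inviscid solution with $X^0(-R)=X(-R)$. The difference $Z-Z^0$ vanishes at $-R$. It solves (2.4) with $\beta=0$ and forcing

$$-\delta A-2q^{-3}\big(M(\rho-\rho^0)+W-W(-R)\big).$$

By Lemma 3,

$$|\zeta(R)-\zeta^0(R)|\lesssim(\beta R^3+N^{-5/4})B\lesssim N^{-5/4}B .$$

Apply Lemma 6 to $X^0$, noting that $R^{-5/2}=N^{-5/4}$. Finally, use $|W-\Omega|\le|Z|$, $\zeta\le|Z|$ and $\gamma\lesssim1$. ∎

**Proposition 8.** Put $\gamma_0(M)=\gamma(M)$ for $M\le1$ and $\gamma_0(M)=M^{-5/4}$ for $M>1$. For all parameters, with the normalization of Section 4,

$$\widetilde v_1+\widetilde u_3\lesssim1+T,\qquad\widetilde\rho+\widetilde v_2\lesssim1+T+TN^{1/2}\gamma_0(M).$$

*Proof.* The first bound follows from (4.1) and (4.2). So does the second when $N\le\max\{L,N_0\}$. Assume now that $N>\max\{L,N_0\}$. Then $H\le T$.

If $M>1$, then $L=M^{1/2}$, and (4.2) gives

$$\widetilde\rho+\widetilde v_2\lesssim\Big(\frac T{L^2}+\frac{T^{1/2}}{L^{1/2}}\Big)\frac{N^{1/2}}{L^{1/2}}\le TN^{1/2}M^{-5/4}+T .$$

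Let $M\le1$, so that $L=1$ and $P\approx H\le T$. Put $R=N^{1/2}$. If $\tau_0\ge-R$, then $P\lesssim R$, and (4.2) gives $\widetilde\rho+\widetilde v_2\lesssim RN^{1/2}=N\le T$.

It remains to treat $\tau_0<-R$. By (2.3) and (4.9), it suffices to bound $\widetilde Z$. Estimate (4.3) gives $\widetilde Z\lesssim T$ on $I_-$. Estimates (4.3) and (4.4) also give

$$\widetilde Z(-R)\lesssim T/N,\qquad\widetilde\Omega(-R)\lesssim T,\qquad\widetilde\Omega\lesssim Tq^{1/2}\ \text{ on }I_+ .\tag{5.5}$$

Since $E\approx1$ across $[-R,R]$, Lemma 7 yields $\widetilde\zeta(R)\lesssim T(\gamma(M)+N^{-1})$.

For $0\le\tau\le R$, Lemma 3 with $g=2|\Omega|q^{-3}$ gives $\widetilde\zeta(\tau)\lesssim\widetilde\zeta(R)+Tq^{-2}$. For $\tau\ge R$, inequality (4.5) with $s=R$ gives $\widetilde Z(\tau)\lesssim N^{1/2}(\widetilde\zeta(R)+TR^{-2})$. In both ranges $\widetilde Z\lesssim T+TN^{1/2}\gamma(M)$. ∎

## 6. Proof of Theorem 1

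By Plancherel's theorem and (2.9), it suffices to bound the tilded quantities at each frequency. Recall that

$$T=\mu^{-1/3}\frac{k^{1/3}}\kappa,\qquad N=\nu^{-1/3}\frac{k^{1/3}}\kappa,\qquad M^{1/2}=\varepsilon^{1/2}\frac{k^{1/2}}\kappa,\qquad1\le k\le\kappa .$$

*Estimates (1.5)–(1.7).* By (4.1), $\kappa P\le2|(k,\eta,l)|$. So (4.2) gives (1.7). It also gives (1.6), because $L\le G_{\rm st}$ and

$$k|\hat u^1|=|\kappa v_1-lu_3|\le\kappa(|v_1|+|u_3|).\tag{6.1}$$

For (1.5), note that $(\tau-\tau_0)/L\le t$. If $L<N$, then (2.7) gives $L\ge\max\{1,\varepsilon^{1/2}\}\,k^{1/2}/\kappa$. In every case, therefore,

$$\frac NL\le1+\frac{\nu^{-1/3}}{\max\{1,\varepsilon^{1/2}\}}\lesssim G_{\rm ac}^2 .$$

Thus (1.5) also follows from (4.2).

*Estimate (1.8).* We have $T\le\mu^{-1/3}$ and

$$TN^{1/2}=\mu^{-1/3}\nu^{-1/6}k^{1/2}\kappa^{-3/2}\le\mu^{-1/3}\nu^{-1/6}(M/\varepsilon)^{3/4}.$$

For all $M$ we have $M^{3/4}\gamma_0(M)\le1$. If $\varepsilon\le1$, then $M\le\varepsilon$ gives the better bound $M^{3/4}\gamma_0(M)\le\varepsilon^{1/4}e^{-\pi/(4\varepsilon)}$. Hence $(M/\varepsilon)^{3/4}\gamma_0(M)\lesssim\gamma(\varepsilon)$ for every $\varepsilon$. Proposition 8 now gives $\widetilde X+\widetilde u_3\lesssim G$.

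It remains to bound $\hat u^1$. If $T\ge1$, then (6.1) and Proposition 8 give

$$|\hat u^1|/E(\tau,\tau_0)\lesssim\kappa T/k\le\mu^{-1/3}.$$

If $T<1$, then $N<1$, so $\widetilde X\lesssim1$ by (4.1) and (4.2). The equation for $v_3$ in (2.2) gives

$$\widetilde v_3\lesssim1+\frac\kappa k\int_{\tau_0}^\tau\Theta(\tau,r)^{1/2}\,dr\lesssim1+\frac\kappa kT^3\le1+\mu^{-1/3}.$$

Since $|\hat u^1|\le|v_1|+|v_3|$, the proof is complete. ∎

**Remark.** For $l=0$ we have $TN^{1/2}=\mu^{-1/3}\nu^{-1/6}M/\varepsilon$ and $M\gamma_0(M)\le1$. So for $z$-independent data and $\varepsilon\ge1$, the factor $\gamma(\varepsilon)\approx\varepsilon^{-3/4}$ in (1.8) improves to $\varepsilon^{-1}$. At large Mach number, the last term of $G$ is therefore a three-dimensional effect.

## 7. Proof of Theorem 2

The upper bounds in (a) and (b) follow from Theorem 1.

At fixed $t$, the solution matrix is continuous in $\eta$. Each $H^m\to L^2$ operator norm is therefore the supremum over frequencies of the corresponding matrix norm, divided by $(1+k^2+\eta^2+l^2)^{m/2}$. So each lower bound needs only one frequency and one solution of the ODE.

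Taking $t=0$ shows that every quantity in (a) and (b) is bounded below by a positive constant. Below, $\Lambda_0$ is a sufficiently large absolute constant.

### 7.1 The component $u^1$

Take $(k,\eta,l)=(1,0,0)$. Then $M=\varepsilon$, $N=\nu^{-1/3}$, $L\approx G_{\rm st}$, $\tau_0=0$ and $v_1=\hat u^1$. We may assume $L\ge2$, so that $\tau_*\ge L/2$.

Let $X(0)=(0,0,1)$ and $v_3(0)=0$. For $0\le\tau\le cL$ with $c\le\frac12$, estimate (4.8) gives $|Y-Y(0)|\lesssim c$. Hence

$$|v_2-1|+|\rho|\lesssim c,\qquad|v_1|+|D|\lesssim cL .$$

By (2.1) and (2.7), $v_1'=-1+O(c)$ on this interval. For a small absolute $c$ we obtain $|v_1(cL)|\ge cL/2$.

### 7.2 The components $b$ and $u^2$

Use the same frequency. We may assume $\Lambda:=N/\max\{1,M^{1/2}\}\ge\Lambda_0$, since otherwise $G_{\rm ac}\lesssim1$. Then $\Lambda=N/L\approx G_{\rm ac}^2$ and $M\le L^2$.

Choose unit data with $v_1=v_3=0$ and $v_2=M\rho$. Then $W(0)=0$, $|Y(0)|=1$ and $P\le2$. The proof of Proposition 5 gives $|\Omega|\lesssim L^2$ on $[0,\tau_*]$. On $I_+$ it gives $|\Omega|\lesssim L^{3/2}q^{1/2}$ and $\zeta\lesssim L^{-1/2}$. By (2.6),

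$$|W|\lesssim\beta L^{3/2}q^{7/2}\qquad\text{on }I_+ .$$

Apply (4.8) backwards in time, and then (4.7). This gives

$$1\lesssim|Y(\tau_*)|\lesssim|Z(\tau_*)|+\frac{|W(\tau_*)|}{L^2}\lesssim|Z(\tau_*)|+\Lambda^{-3}.$$

Thus $\zeta(\tau_*)\gtrsim L^{-1/2}$.

Now apply Lemma 3 on $[\tau_*,N/2]$ with $g=2|W|q^{-3}$. The error term is

$$\int q^{-1/2}g\lesssim\beta L^{3/2}N=L^{-1/2}\Lambda^{-2}.$$

Hence $\zeta\approx L^{-1/2}$ on that interval. In particular $|Z|^2\approx\Lambda$ on $J=[N/4,N/2]$.

On $J$ we have $\omega^{-1}\lesssim N\Lambda^{-2}$, $\delta\lesssim N^{-1}$ and $|\Omega|q^{-3}\lesssim N^{-1}$. Integrating (3.1) gives

$$\Big|\int_J(A^2-\rho^2)\Big|\lesssim N/\Lambda,\qquad\text{whereas}\qquad\int_J(A^2+\rho^2)\approx N\Lambda .$$

So $\max_J|\rho|\gtrsim\Lambda^{1/2}$ and $\max_J|A|\gtrsim\Lambda^{1/2}$. By (2.3), $|v_2|\ge\frac12|A|-C$ on $J$. This completes the proof of (a).

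### 7.3 The term $\mu^{-1/3}$ in $G$

We may assume $\mu\le1$. Take $k=1$, $\eta=0$ and $l=\lceil\mu^{-1/3}\rceil$, so that $\alpha\lesssim1$. Let $X(0)=(0,0,1)$ and $v_3(0)=0$. By (2.1),

$$\tfrac12(|X|^2)'=-v_1v_2-\alpha q^2(v_1^2+v_2^2)-(\beta-\alpha)D^2\le\tfrac12|X|^2 .$$

So $|X|\le2$ on $[0,1]$, and (2.5) gives $|\Omega'|\lesssim1$ there. Hence $v_2=\Omega-\tau v_1=1+O(\tau)$. For a small absolute $c$, equation (2.2) gives

$$v_3(c)=l\int_0^c\Theta(c,r)v_2(r)\,dr\gtrsim\mu^{-1/3}.$$

### 7.4 The last term in $G$

By §7.3 we may assume $\nu^{-1/6}\gamma(\varepsilon)\ge\Lambda_0$. Take $k=1$. If $\varepsilon\le1$, take $l=0$, so that $M=\varepsilon$. If $\varepsilon>1$, take $l=\lceil\varepsilon^{1/2}\rceil$, so that $\frac15\le M\le1$. In both cases $\kappa^{-3/2}\gamma(M)\approx\gamma(\varepsilon)$. Therefore

$$TN^{1/2}\gamma(M)\approx\mu^{-1/3}\nu^{-1/6}\gamma(\varepsilon),\qquad N^{1/2}\gamma(M)\gtrsim\Lambda_0 .$$

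In particular, $N$ and $N\gamma(M)$ are large. Put $R=N^{1/2}$.

Choose $\eta=\kappa T$, so that $\tau_0=-T$. Take the unit data

$$Z(\tau_0)=0,\qquad\Omega(\tau_0)=q(\tau_0),\qquad v_3(\tau_0)=0 .$$

By (4.3), $\widetilde\Omega\lesssim T$ on $[-T,0]$. Then (4.6) gives

$$|\Omega(-R)-\Theta(-R,-T)\,q(\tau_0)|\lesssim T\int_{-T}^{-R}q^{-5/2}\lesssim TR^{-3/2}.$$

Since $\Theta(-R,-T)\ge e^{-2}$, we get $|\Omega(-R)|\approx T$.

The bounds (5.5) apply to this solution. Use Lemma 7, and then Lemma 3 on $[R,N/2]$ with $g=2|\Omega|q^{-3}$. We obtain

$$\gamma(M)T\lesssim\zeta(R)+T/N\lesssim\zeta(N/2)+T/N .$$

The last term can be absorbed because $N\gamma(M)$ is large. Hence $|Z(N/2)|\gtrsim TN^{1/2}\gamma(M)$, which proves (b).

### 7.5 The decay rate

Take $k=1$ and $l=0$. For $\eta=0$ there is a solution with $X=0$ and $u_3=e^{-\mu(t+t^3/3)}$. Hence $\|S(t)\|_{L^2\to L^2}\ge e^{-\mu(t+t^3)}$.

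Next let $X(\tau_0)=(1,0,0)$ and $v_3(\tau_0)=0$. While $\rho>0$, the ratios $d_1=qA/\rho$ and $d_2=\Omega/\rho$ satisfy

$$d_1'=-q^2\Big(\beta d_1+\frac1M\Big)+2ad_1-\frac{2d_2}{q^2}-\frac{d_1^2}M,\qquad d_2'=-\alpha q^2d_2+d_1-\frac{d_1d_2}M .$$

Consider the rectangle $|d_1|\le2/(\beta M)$, $|d_2|\le1$. On its boundary, the terms with the factor $q^2$ point strictly inward, and the other terms are bounded uniformly in $\tau$. The rectangle is therefore forward invariant once $\tau_0=-\eta$ is large enough, depending on $\varepsilon,\mu,\nu$.

Our solution starts at the center of the rectangle. So

$$\rho'/\rho=d_1/M\ge-2/(\nu\varepsilon^2).$$

Thus $\rho$ stays positive and $\rho\ge e^{-2t/(\nu\varepsilon^2)}$ for all $t\ge0$.

This holds for every sufficiently negative $\eta$. A smooth, compactly supported superposition of these modes and their complex conjugates gives the Schwartz datum in (c). Combining the two lower bounds with (1.4) gives $\|S(t)\|_{L^2\to L^2}\ge e^{-64\Phi(t)}$.

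### 7.6 Intermediate regularity

Let $\varepsilon\approx1$ and $\nu\approx\mu\le1$. By Section 6, the norm of the solution matrix is at most a constant times

$$\min\{\mu^{-1/2},\ \mu^{-1/6}|(k,\eta,l)|\}\le\mu^{-1/2+m/3}|(k,\eta,l)|^m .$$

This is the upper bound in (d). For small $\mu$, the mode in §7.4 has $|(k,\eta,l)|\approx\kappa T=\mu^{-1/3}$ and is amplified by a factor $\gtrsim\mu^{-1/2}$. This gives the lower bound. For $\mu\approx1$ the lower bound follows by taking $t=0$. ∎
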